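# Completeness of the Sokolov–Wolf list of integrable quadratic Hamiltonians on $so(3,1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sokolov and Wolf classified the real Hamiltonians $(M,AM)+(b,M\times\Gamma)+(k,M)+(n,\Gamma)$ that have an additional polynomial integral of degree at most 6, or at most 8 when $k=n=0$. They conjectured that higher degrees give nothing new. We prove this conjecture on $so(3,1)$, for both homogeneous and inhomogeneous Hamiltonians.

## 1 Introduction

Let $M=(M_1,M_2,M_3)$ and $\Gamma=(\gamma_1,\gamma_2,\gamma_3)$. For $\kappa<0$ the relations
$$
\{M_i,M_j\}=\varepsilon_{ijk}M_k,\qquad \{M_i,\gamma_j\}=\varepsilon_{ijk}\gamma_k,\qquad \{\gamma_i,\gamma_j\}=\kappa\,\varepsilon_{ijk}M_k
$$
define the Lie–Poisson bracket of $so(3,1)$. Its Casimir functions are $J_1=(M,\Gamma)$ and $J_2=\kappa|M|^2+|\Gamma|^2$. We study the Hamiltonians
$$
H=H_2+H_1,\qquad H_2=(M,AM)+(b,M\times\Gamma),\qquad H_1=(k,M)+(n,\Gamma), \tag{1}
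$$
where $A$ is a real symmetric matrix and $b\ne0$, $k$, $n$ are real vectors. We call $H$ *integrable* if it has a polynomial integral functionally independent of $H,J_1,J_2$.

Hamiltonians are considered up to rotations, real rescalings of $\Gamma$ (including a change of sign) and constant factors. We may therefore assume $\kappa=-1$ and $b=e_3$. The known integrable cases then take the following form, where $s\ne0$ and $M_\theta=M_1\sin\theta+M_3\cos\theta$.

| Case | $(M,AM)$ | $k$ | $n$ | Degree of integral |
|---|---|---|---|---|
| I | $a\lvert M\rvert^2+rM_3^2$ | $k_1=k_2=0$ | $n_1=n_2=0$ | 1 |
| II | $sM_1^2+s^{-1}M_2^2$ | arbitrary | $n_1=n_2=0$ | 4 |
| III | $\frac12(s+s^{-1})M_1^2+sM_2^2+\frac12sM_3^2$ | $k_1=k_3=0$ | $n_1=n_2=0$ | 4 |
| IV | $\lvert M\rvert^2\cos\theta-2M_\theta M_3$ | arbitrary | $n_1=n_2=0$ | 3 |
| V | $\lvert M\rvert^2\cos\theta-M_\theta M_3$ | $k_1\cos\theta=k_3\sin\theta$ | $n_1=n_2=0$ | 4 |
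| VI | $\lvert M\rvert^2\cos\theta-\frac12M_\theta M_3$ | $k_1=k_3=0$ | $n=0$ | 6 |

Case I goes back to Poincaré. The quadratic parts of II–V come from work of Sokolov [2, 4], Borisov, Mamaev and Sokolov [3], and Tsiganov and Goremykin [5]. Sokolov and Wolf [1] discovered VI and gave explicit integrals for all these cases, including the linear terms. Their seventh family is III with $s=\pm1$.

By computer algebra they also showed that no other Hamiltonian (1) has an additional integral of degree $\le6$, or of degree $\le8$ if $H_1=0$ [1, Theorems 2 and 3]. They left completeness in all degrees as an open problem. One further family passed their Kowalewski–Lyapunov test. Sakovich [6] showed that it fails the Painlevé test, and Christov [7] recently treated it by the Morales–Ramis method. A survey is given in [8].

We prove that **the table is complete on $so(3,1)$, with no bound on the degree**.

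Our tools are Ziglin's monodromy method [9], its differential Galois version [10], higher variational equations [11] and Kowalewski exponents [12]. Pendulum solutions have been used for the heavy top in [9, 13] and for one family (1) in [7]. We combine them with two other families of exact solutions, one on the cone $|M|^2=0$ and one heteroclinic.

Section 2 deals with $H_2$ and Section 3 with the linear terms. The classification theorems are collected in Section 4. Two computations are placed in the appendices.

## 2 Homogeneous integrable cases

In this section $H=H_2$. Time and phase variables are complex, and $|X|^2$ means $(X,X)$. The value of $H$ is denoted by $h$, and we abbreviate $S=\sinh t$, $C=\cosh t$.

### 2.1 Necessary conditions for integrability

Put $N=M\times\Gamma$. The equations of motion are
$$
\dot M=2M\times AM+N\times b,\qquad
\dot\Gamma=2\Gamma\times AM+\gamma_3\Gamma+M_3M-(|M|^2+|\Gamma|^2)b. \tag{2}
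$$
They imply
$$
\dot N=2N\times AM-(2|M|^2+J_2)M\times b,\qquad
\tfrac{d}{dt}|M|^2=2J_1M_3-2\gamma_3|M|^2. \tag{3}
$$
Where $|M|^2\neq0$ we have $\Gamma=(J_1M+N\times M)/|M|^2$. There a symplectic leaf is identified with the variety
$$
(M,N)=0,\qquad |N|^2=|M|^4+J_2|M|^2-J_1^2.
$$

Call a point *regular* if $dH,dJ_1,dJ_2$ are independent at it. Every non-equilibrium point with $\Gamma\neq\pm iM$ is regular.

When local coordinates are given integer weights, the part of a function of lowest weight is called its *leading part*.

**Lemma 1** (Ziglin [9]). *Let $f_1,\dots,f_m$ be independent algebraic functions, and suppose the leading parts of the first $m-1$ are independent. Then $f_m$ can be replaced by a polynomial in $f_1,\dots,f_m$ so that all $m$ leading parts are independent.*

Indeed, if the leading parts satisfy an irreducible relation $\Phi=0$, replacing $f_m$ by $\Phi(f_1,\dots,f_m)$ lowers the non-negative integer $\operatorname{ord}(df_1\wedge\dots\wedge df_m)-\sum\operatorname{ord}f_i$.

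**Lemma 2.** *Let $H$ be integrable, and let $\mathcal E$ be a connected component of the regular part of any level of $(H,J_1,J_2)$. Then the flow has a non-constant regular first integral $f$ on $\mathcal E$.*

*Proof.* Apply Lemma 1, giving weight 1 to the three functions defining the level and weight 0 to the other coordinates. The leading part of the new integral is a form in these three functions. Its coefficients are regular first integrals on $\mathcal E$, and they are not all constant. ∎

Along an algebraic phase curve in $\mathcal E$, the leading part of $f-\mathrm{const}$ is a first integral of the normal variational equation (NVE). We use the following standard fact [9, 10].

**(G)** If a second order linear system has a non-constant rational first integral, its differential Galois group has no open orbit. In particular, if the group lies in $SL_2$, its dimension is at most 1.

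### 2.2 Pendulum solutions

Suppose that $e_2$ is an eigenvector of $A$. Write
$$
(M,AM)=a|M|^2+pM_1^2+2qM_1M_3+rM_3^2, \tag{4}
$$
$$
\omega^2=1-a^2,\qquad \delta=a+2r,\qquad \Lambda=4q^2-2p\delta .
$$
There are solutions $M=xe_2$, $N=(-\dot x,0,h-ax^2)$ with
$$
\dot x^2=\omega^2x^4+c_2x^2+c_0,\qquad c_2=J_2+2ah,\qquad c_0=-J_1^2-h^2. \tag{5}
$$
The constants $c_0,c_2,h$ can be chosen independently. With $X=M_1/x$, the NVE is
$$
\dot X=2qxX+(\delta-h/x^2)M_3,\qquad \dot M_3=-2px^2X-2qxM_3. \tag{6}
$$

**Lemma 3.** *Let $H$ be integrable and of the form (4).*

*(a) If $\omega=0$, then $q=0$ and $p\delta=0$.*

*(b) If $p\omega\neq0$, then both numbers $L_\pm=\Lambda/\omega^2\pm2q/\omega$ have the form $j(j+1)$ with $j\in\mathbb Z$.*

*Proof.* Let $p\ne0$. Then $\psi=M_3/x$ satisfies
$$
\ddot\psi=\left(\Lambda x^2+2q\dot x+2c_0x^{-2}+c_2+2ph\right)\psi .
$$
If $\omega\ne0$, take $x=\mp1/(\omega t)$ and $h\neq0$. We get the Bessel equation $\ddot\psi=(L_\pm t^{-2}+2ph)\psi$, whose group is $SL_2$ unless $L_\pm=j(j+1)$ [10].

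If $\omega=0$, take $x=e^t$. Unless $\Lambda=q=0$, we get a Whittaker or Bessel equation whose index varies with $h$. Its group is $SL_2$ for generic $h$.

Finally let $p=\omega=0$ and $q\ne0$, and take $x=t$. Then (6) has the solution
$$
M_3=e^{-qt^2},\qquad X=e^{qt^2}\Big(\frac ht\,e^{-2qt^2}+(\delta+4qh)\int e^{-2qt^2}dt\Big).
$$
For generic $h$ these two functions are algebraically independent over $\mathbb C(t)$, contrary to (G). ∎

### 2.3 Vectorial Hamiltonians

Suppose that the form $(M,AM)$ is a multiple of $|M|^2$ on the plane $b^\perp$. After a rotation it is (4) with $p=0$. If also $q=0$, we are in case I.

**Proposition 1.** *If $p=0$, $q\ne0$ and $H$ is integrable, then $H$ belongs to IV, V or VI.*

*Proof.* By Lemma 3, $\omega\ne0$. Put $c=2q$ and $\epsilon=c/\omega$. We must show that, for a suitable sign of $\omega$,
$$
(\epsilon,\delta)\in\{(2,-3a),\ (1,-a),\ (\tfrac12,0)\}. \tag{7}
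$$
Then $\omega$ is real and $r=-\epsilon a$, which gives IV, V and VI.

*Reduction.* Write $M=(\varrho\sin\phi,\varrho\cos\phi,Z)$ and $x^2=\varrho^2+Z^2$. Put $N_0=h-ax^2$ and $B=\delta-h/x^2$. On the level $H=h$ define
$$
\Delta=N_0-\frac{xN_3}{\varrho}=cxZ\sin\phi+\tfrac12BZ^2+O(Z^4).
$$
By (2), $\dot x^2=(\varrho/x)^2\big(|N|^2-(N_0-\Delta)^2\big)$ and
$$
\dot\phi=(\varrho/x)\Delta_Z,\qquad \dot Z=-(\varrho/x)\Delta_\phi .
$$
Take a solution $x(t)$ of (5), put $y=dx/dt$, and use this $t$ as the independent variable. The equations for $(\phi,Z)$ become canonical, with Hamiltonian
$$
\mathcal K=\int_0^\Delta\Big(1+\frac{2N_0\sigma-\sigma^2}{y^2}\Big)^{-1/2}d\sigma=\Delta-\frac{N_0}{2y^2}\Delta^2+O(\Delta^3). \tag{8}
$$
Let $E=\exp\int cx\,dt$. Introduce canonical variables $w,P$ by $\tan(\phi/2)=Ew$ and $Z\sin\phi=wP$. The Hamiltonian becomes
$$
\frac B8P^2(E^{-2}+E^2w^4)+Vw^2P^2+O(P^3),\qquad V=\frac B4-\frac{c^2x^2N_0}{2y^2}. \tag{9}
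$$
Its coefficient of $wP^3$ is $-cxN_0BE^{-2}/(8y^2)$.

Continuation along a loop on the curve (5) defines a symplectic holonomy map of $(w,P)$, which preserves the integral $f$ of Lemma 2. After subtracting a constant, the lowest term $f_0=P^mf_m(w)$ of $f$ is non-constant. It has two properties.

- If the loop multiplies $E$ by $\mu$, then $f_0(\mu w,P/\mu)=f_0(w,P)$.
- If $\mu=1$ and the holonomy is not the identity, its first non-trivial term is generated by a Hamiltonian $G=P^jG_j(w)$ with $j\geq2$, and $\{f_0,G\}=0$.

*The loop at infinity.* Take $x=1/(\omega S)$ and put $\eta=h\omega^2$. Then
$$
E=\tanh^\epsilon(t/2),\qquad B=\delta-\eta S^2,\qquad 4V=B-2\epsilon^2(\eta S^2-a)/C^2 .
$$
In their expansions in $e^{-t}$, the functions $BE^2$, $BE^{-2}$ and $4V$ have the same constant term
$$
\alpha=\delta+\tfrac12\eta(1-4\epsilon^2).
$$
If $\alpha$ vanishes for all $h$, we have the last case of (7). Otherwise take $h$ generic. The loop $t\to t+2\pi i$, $\operatorname{Re}t>0$, gives $G=\frac{\pi i}4\alpha P^2(1+w^2)^2$. So $f_0$ is a multiple of a power of $P(1+w^2)$, and hence
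$$
\text{every } G \text{ is a multiple of a power of } P(1+w^2). \tag{10}
$$
The loop around $t=0$ has $\mu=e^{2\pi i\epsilon}$, and invariance of $f_0$ gives $\mu^2=1$. Thus $2\epsilon\in\mathbb Z$, and we may take $\epsilon>0$.

*Half-odd $\epsilon$.* The double loop around $0$ gives a multiple of $P^2\operatorname{Res}_0BE^{-2}dt$. By (10) this residue vanishes. With $z=\tanh(t/2)$,
$$
S^2E^{-2}dt=8z^{2-2\epsilon}(1-z^2)^{-3}dz,
$$
which has a non-zero residue for $\epsilon\geq3/2$. Hence $\epsilon=1/2$, and then $\delta=0$.

*Integer $\epsilon\geq2$.* For the loop around $0$, the terms of order $P^2$ vanish by parity. By (10), the coefficient of $wP^3$ vanishes too. Second order perturbation theory for (9), with one integration by parts, turns this condition into
$$
\operatorname{Res}_0\;BE^{-2}\Big(4\int_0^tV\,dt+\frac{\epsilon S(\eta S^2-a)}{C^2}\Big)dt=0 .
$$
For $\epsilon=2$ the residue is $16(\delta+3a)(\delta/3-2\eta)$, so $\delta=-3a$.

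For $\epsilon\ge3$ consider the coefficient of $\eta^2$. After subtracting multiples of $d(S^4E^{-2})$ and $d(S^4E^{-2}/C)$, it becomes
$$
(2\epsilon^2-\tfrac12)\operatorname{Res}_0tS^2E^{-2}dt-\tfrac{15}4\epsilon\operatorname{Res}_0S^3E^{-2}dt .
$$
In the variable $z$, the second residue equals $16\binom{\epsilon+1}3$. The first is at least $16\binom\epsilon2$, because $t=2(z+z^3/3+\cdots)$. The coefficient is therefore at least $4\binom\epsilon2(3\epsilon+1)(\epsilon-2)>0$, a contradiction.

*The case $\epsilon=1$.* Use $x^{-2}$, $\phi$ and $\zeta=Z/x$ as variables and $-\log x$ as time. The system is holomorphic at the origin, with eigenvalues $2,1,0$. Since 1 is not a multiple of 2, it has a formal invariant surface $\phi=\sum_{j\ge1}\phi_j(x^{-2})\zeta^j$ with holomorphic coefficients.

The holonomy around $t=0$ thus preserves a formal curve through the origin transverse to $P=0$. This forces $G_j(0)=0$, so by (10) the holonomy is the identity. The equation on the invariant surface is formally equivalent to its restriction to $x^{-2}=0$. That restriction has zero linear part and trivial holonomy, so it vanishes. We obtain a formal curve of stationary points at $x^{-2}=0$.

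Put $F(\zeta)=(a+r\zeta^2)(1-\zeta^2)^{-1/2}$. The stationary points satisfy
$$
c\sin\phi=-F',\qquad c^2\cos^2\phi=1-(F+c\zeta\sin\phi)^2 .
$$
Hence $(F-\zeta F')^2-F'^2=a^2$ identically. The coefficient of $\zeta^2$ gives $\delta(\delta+a)=0$. If $\delta=0$, the coefficient of $\zeta^4$ gives $a=0$. In both cases $\delta=-a$. ∎

### 2.4 Solutions on the isotropic cone

For the rest of Section 2, assume that $H$ is integrable and that $(M,AM)$ is not a multiple of $|M|^2$ on $b^\perp$.

The relations $|M|^2=0$, $N=\lambda M$ define an invariant surface in the level $J_1=0$, $J_2=-\lambda^2$, $H=h$. Write
$$
M=M_3e(\tau),\qquad e=(\sinh\tau,\,i\cosh\tau,\,1),\qquad Q(\tau)=(e,Ae).
$$
Then $M$ moves along the curve $\mathcal C_{h,\lambda}$ given by $QM_3^2+\lambda M_3=h$, with $\dot\tau=i(2QM_3+\lambda)$. Also $\Gamma=(\gamma_3M+\lambda M\times b)/M_3$. The substitution $\gamma_3=-\dot\psi/\psi$ turns the equation for $\gamma_3$ into
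$$
\ddot\psi-\frac{\dot M_3}{M_3}\dot\psi+\Big(M_3^2-\lambda^2+\frac{2\lambda h}{M_3}-2\lambda(AM)_3\Big)\psi=0. \tag{11}
$$

For $\lambda\ne0$, fact (G) applies to (11). Indeed, after subtracting a constant, a power of $f$ has a non-constant leading term $f_0(M,\gamma_3)|M|^{2j}$ along the surface. By (3), $|M|^2$ evolves as $\psi^2$. Hence $f_0(M,-\dot\psi/\psi)\psi^{2j}$ is a first integral of (11).

For $h=0$ and $\lambda=i$ we may take $M_3=-i/Q$ and $\tau=t$. Then (11) reads
$$
(Q\psi')'+(W-Q^{-1})\psi=0,\qquad W=Q-2(Ae)_3, \tag{12}
$$
and $U=Q\psi'/\psi$ satisfies
$$
QU'=1-U^2-QW. \tag{13}
$$
By our assumption on $A$, the function $Q$ is a Laurent polynomial in $z=\exp\tau$ containing both $z^2$ and $z^{-2}$. So $z=0$ is a regular singular point of (12) with exponents $1,1$. **Its monodromy is unipotent and non-trivial.**

**Lemma 4.** *The eigenvalues of $A$ are distinct, and the middle eigenvector is orthogonal to $b$.*

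*Proof.* By (G), the identity component of the Galois group of (12) is unipotent. So (12) has a non-zero algebraic solution. Let $\rho\in\mathbb Q$ be its order at a zero of $Q$. Then (13) gives $(\rho Q')^2=1$ there. Thus all zeros of $Q$ are simple, and $Q'$ is real at them. If $A$ had a double eigenvalue, $Q$ would be a multiple of a square.

At a zero of $Q$ we have $e\times Ae=-\frac i2Q'e$. So $m=2ie/Q'$ solves $m\times Am=m$, and $(m,b)$ is purely imaginary. In an eigenbasis of $A$ with eigenvalues $A_j$, this equation gives
$$
m_j^{-2}=-\prod_{l\ne j}(A_j-A_l).
$$
Hence $\operatorname{Re}m$ is a non-zero middle eigenvector, and it is orthogonal to $b$. ∎

We may now assume (4), with $p>0$, $q\geq0$ and $d=\sqrt{q^2-pr}>0$. Then $Q=p\xi^2+2q\xi+r$, where $\xi=\sinh\tau$. Define $\xi_\pm$, $y_\pm$ and $\nu_\pm>0$ by
$$
\xi_\pm=-\frac{q\pm d}p,\qquad y_\pm=\pm2d\,\xi_\pm,\qquad \frac4{\nu_\pm^2}=y_\pm^2+4d^2. \tag{14}
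$$
The four punctures of $\mathcal C_{h,\lambda}$ lie in pairs over the roots $\xi_\pm$ of $Q$. They are regular singular points of (11), with exponent differences $\nu_\pm=2/|Q'|$ independent of $h$ and $\lambda$.

**Lemma 5.** *Both $\nu_\pm$ are integers, and (12) has no logarithmic solutions at the zeros of $Q$.*

*Proof.* Take $h=1$ and $\lambda$ small, so that $\mathcal C_{h,\lambda}$ is a punctured elliptic curve. The projective monodromy group $\mathcal G$ acts on $u=\gamma_3/M_3$, which satisfies
$$
2i\frac{du}{d\tau}=(u^2+1)\Big(\frac1Q-\frac\lambda{2Q^{3/2}}\Big)+2\lambda\,\frac{Q-(Ae)_3}{\sqrt Q}+O(\lambda^2). \tag{15}
$$
For $\lambda$ outside a countable set, every relation in $\mathcal G$ holds identically in $\lambda$. By homogeneity and analytic continuation, it then holds in the limit (12) as well, since loops on the limit curve persist for small $h$. Fix such a $\lambda$.

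The unipotent element found above shows that $\mathcal G$ is infinite. By (G), its Zariski closure has dimension 1. The fixed set $\mathcal F\subset\mathbb P^1$ of the identity component has one or two points and is $\mathcal G$-invariant. Equation (11) has the symmetry $(M_2,t)\mapsto(-M_2,-t)$. If the base point has $M_2=0$, it follows that $\mathcal F$ is also invariant under $u\mapsto-u$.

Suppose that the local monodromy $T$ at some puncture is non-trivial. Its fixed points come from Frobenius solutions. They are close to $\pm i$, because these are the Frobenius solutions at $\lambda=0$. In particular $T$ fixes neither $0$ nor $\infty$, so $\mathcal F$ has two points.

If $T$ fixes both points, it is semisimple, and its exponent difference is not an integer. Moreover $gTg^{-1}=T^{\pm1}$ for all $g\in\mathcal G$. In the limit (12), this is impossible for a non-trivial unipotent $g$.

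So $T$ interchanges the two points. Then $T^2=1$, and each $g\in\mathcal G$ satisfies $g^2=1$ or $(gT)^2=1$. At $\lambda=0$ the group is abelian, so both $2\nu_\pm$ are integers. The one belonging to $T$ is odd.

Put $F=(u-i)/(u+i)$. By (15),
$$
d\log F=\frac{d\tau}Q+\lambda\big(\Omega+(F+F^{-1})\Omega_1\big)+O(\lambda^2),\qquad
\Omega=\Big(Q-(Ae)_3-\frac1{2Q}\Big)\frac{d\tau}{\sqrt Q},
$$
where $\Omega_1$ does not involve $F$. At first order in $\lambda$, the relations just found show that all periods of $\Omega$ vanish. So $\Omega=d\Psi$ for an elliptic function $\Psi$ of $\sigma=\int d\tau/\sqrt Q$.

The function $d\Psi/d\sigma$ has double poles with leading coefficient 1 at the four poles of $Q$, and $-\nu_\pm^2/2$ at its four zeros. The residues of $\Psi$ sum to zero, so $(2\nu_+)^2+(2\nu_-)^2=16$. This is impossible when one of these integers is odd.

Hence $T=1$ for all parameter values, which proves the lemma. ∎

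For small $\nu_\pm$ the absence of logarithms means
$$
\nu_\pm=1:\quad 2a+y_\pm=0;\qquad\qquad \nu_\pm=2:\quad (a+y_\pm)(4a+2y_\pm-p/d^2)=0. \tag{16}
$$
To see this, let $Q_j,W_j$ be the Taylor coefficients at the zero with $Q_1=2/\nu_\pm$, and insert $U=-1+\cdots$ into (13). We have $W_0=-(2a+y_\pm)$. For $\nu_\pm=1$ the compatibility condition is $W_0=0$. For $\nu_\pm=2$ it is $W_0^2+2Q_2W_0+W_1=0$, where $2Q_2=p/(2d^2)-y_\pm$ and $W_1=-py_\pm/(2d^2)$.

### 2.5 Diagonal matrices

**Proposition 2.** *If $q=0$, then $H$ belongs to II or III.*

*Proof.* Here $A=\operatorname{diag}(a_1,a_2,a_3)$ with $a_1>a_2>a_3$. Put $\alpha_i=a_i-a_3$ and $\sigma=\alpha_1+\alpha_2$. Then $\nu_+=\nu_-=\nu$ with $\alpha_1\alpha_2=\nu^{-2}$, and $Q'^2=4(Q+\alpha_1)(Q+\alpha_2)$.

Substitute $\psi=\sum c_jQ^{j/2}$, $j=-\nu,-\nu+2,\dots$, into (12). This gives
$$
(j-1)^2c_{j-2}+D_jc_j-\Big(1-\frac{(j+2)^2}{\nu^2}\Big)c_{j+2}=0,\qquad D_j=j(j+1)\sigma-2a_3. \tag{17}
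$$
By Lemma 5, the determinant of the $\nu$ equations with $j\le\nu-2$ vanishes.

For $\nu=1$ this means $a_3=0$. Then $a_1a_2=1$, which is II. For $\nu=2$ it means $(a_1-2a_3)(a_2-2a_3)=0$. Together with $4\alpha_1\alpha_2=1$, this is III. Appendix A shows that for $\nu\ge3$ it contradicts Lemma 3. ∎

### 2.6 Non-diagonal matrices

**Proposition 3.** *The case $q>0$ does not occur.*

*Proof.* Lemma 3 shows that $\omega$ is real and non-zero, say $\omega>0$. Since $L_+\ne L_-$, it also gives $\Lambda\ge\omega^2$. Note that $\Lambda=4d^2-2pa$.

*Let $\nu_+=1$.* Then (14) and (16) give $\omega=d$ and $pa=d(q+d)$. So $L_-=2-4q/d$, which forces $q=d/2$. Then $y_-=-2a/3$ and $\nu_-^{-2}=1-8a^2/9\in(\frac19,1)$. Hence $\nu_-=2$ and $a^2=27/32$. But (16) for $\nu_-=2$ gives $a^2=9/16$.

*Let $\nu_+=2$.* If $a=-y_+$, then $\Lambda=-4dq<0$. If $p=2d^2(2a+y_+)$, then $q=-d\big((a+y_+)^2+\omega^2\big)<0$. Both are impossible.

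*Let $\nu_+\geq3$.* Appendix B constructs a solution $M=K/t$, $N=\hat N/t^2$ such that $K_2$ is real, $K_2K_3\hat N_2\ne0$, and two Kowalewski exponents $\rho,1-\rho$ are not real. Put $c=-K_2\hat N_2/K_3$. Then
$$
M=\frac{(K_1,\,K_2C,\,K_3)}S,\qquad N=\frac{(\hat N_1,\,\hat N_2C,\,\hat N_3)}{S^2}+c\,b \tag{18}
$$
is a solution with $J_2=-2K_2^2-2ac$. Indeed, substitution gives the equations for $(K,\hat N)$ and the single further condition $2c(pK_1+qK_3)=-\hat N_2$. This holds because the equation for $M_3$ reads $K_3=2K_2(pK_1+qK_3)$.

As $t\to\pm\infty$, solution (18) tends to the equilibria $M=\pm K_2e_2$, $N=cb$. Their eigenvalues on the leaf are $\pm2\omega K_2$ in the pendulum directions, by (5), and $\pm1$ in the normal directions, by (18). All are real and non-zero. The energy level has an ordinary double point at each equilibrium. Such a singularity is normal, so the integral $f$ of Lemma 2 extends to these points.

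Normalize $f$ to vanish on (18). It then vanishes on the two-dimensional stable manifold at $t=+\infty$ and on the two-dimensional unstable manifold at $t=-\infty$.

The involution $\iota$ that changes the signs of $M_1,M_3,N_2$ preserves the equations. It acts on (18) as $t\mapsto t+\pi i$. Replacing $f$ by $f\cdot(f\circ\iota)$, we may assume that $f$ is $\iota$-invariant.

Define operators $T_\pm$ on solutions of the NVE by continuing from $-\pi i/2$ to $\pi i/2$ through $\pm\operatorname{Re}t>0$ and then applying $\iota$. Their eigenvalues have modulus 1, because the eigenvalues at the equilibria are real. On the other hand, $T_-^{-1}T_+$ is the monodromy around $t=0$. Its eigenvalues $e^{\pm2\pi i\rho}$ do not have modulus 1.

The leading form of $f$ along (18) is invariant under $T_\pm$. In eigencoordinates of $T_-^{-1}T_+$ it is therefore a multiple of $(x_1x_2)^m$, so $T_\pm$ permute the two axes. The stable manifold determines a $T_+$-invariant line on which this form vanishes, and that line must be an axis. So $T_+$ is diagonal. The unstable manifold shows in the same way that $T_-$ is diagonal. Then the eigenvalues of $T_-^{-1}T_+$ have modulus 1, a contradiction. ∎

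## 3 Inhomogeneous integrable Hamiltonians

Now let $H=H_2+H_1$ be integrable.

### 3.1 Admissible linear terms

Call $X\in\mathbb C^6\setminus\{0\}$ a *Kowalewski point* if $X/t$ solves (2).

**Lemma 6.** *The Hamiltonian $H_2$ is integrable, and $H_1$ is constant on every smooth connected curve of regular Kowalewski points.*

*Proof.* Give all variables weight $-1$. Lemma 1 yields a polynomial integral $I_0+I_1+\cdots$, arranged by decreasing degree, with $I_0$ independent of $H_2,J_1,J_2$. We have
$$
\{H_2,I_0\}=0,\qquad \{I_0,H_1\}=\{H_2,I_1\}. \tag{19}
$$
This proves the first claim.

Let $X(z)$ be the curve. The Kowalewski exponents include $-1$, $0$ from the curve, and $2,2,2$ from the three quadratic integrals. Their sum is 6 because (2) is divergence free, so the last exponent is 1. There is no obstruction at resonance 1, and the three integrals exclude one at resonance 2. We obtain convergent Laurent solutions
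$$
X(z)/t+yX_1(z)+\cdots
$$
with parameters $z,y,H_2,J_1,J_2$ (see [14]). They fill an open set.

Taking residues at $t=0$ in (19) gives $\{I_0,H_1(X(z))\}=0$. So it suffices to show that $\{I_0,z\}\not\equiv0$.

Suppose first that $A$ is not scalar and that $\{I_0,z\}\equiv0$. Then $I_0$ does not depend on $y$. By homogeneity it is a form of degree $m=\frac12\deg I_0$ in $H_2,J_1,J_2$, with coefficients depending on $z$.

The variety $H_2=J_1=J_2=0$ is irreducible. Indeed, over the set $|M|^2(M_1^2+M_2^2)\ne0$ it is the double cover
$$
(M\times N)_3^2=|M|^2\left[|M|^2(M_1^2+M_2^2)-(M,AM)^2\right],
$$
whose right side is divisible by $|M|^2$ exactly once, and the remaining part has dimension at most 2. The variety is smooth at $X(z)$, so $\mathfrak p=(H_2,J_1,J_2)$ is a prime complete intersection ideal.

Powers of such an ideal are primary. Since $I_0$ vanishes to order $m$ along the variety, $I_0\in\mathfrak p^m$. Comparing degrees, $I_0$ is a polynomial in $H_2,J_1,J_2$, a contradiction.

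Now let $A$ be scalar. Then (6) reduces to the quadrature $\int(a-h/x^2)dt$. For generic $h$ this has a non-zero period when $x=1/(\omega S)$, or when $x=e^t$ and $\omega=0$. So the Galois group is infinite, and by Lemma 1 there cannot be five independent polynomial integrals.

Thus $I_0$ is an algebraic function of $M_3,H_2,J_1,J_2$ that does depend on $M_3$. As the exponent 0 is simple, the curve is locally an orbit of the rotations generated by $M_3$. Hence $\{I_0,z\}\not\equiv0$. ∎

**Proposition 4.** *We have $n_1=n_2=0$. Moreover, $k$ satisfies the condition in the table if $H_2$ is of type I with $a\neq\pm1$, of type III with $s\ne\pm1$, or of type V with $\sin\theta\ne0$.*

*Proof.* The conic $M=0$, $|\Gamma|^2=0$, $\gamma_3=-1$ consists of regular Kowalewski points. Lemma 6 gives $n_1=n_2=0$.

At a Kowalewski point with $|M|^2\ne0$, equation (3) gives $\gamma_3=1$. So $(k,M)$ is constant on every curve of such points.

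For type I, rotate the pendulum solution $x=1/(\omega t)$ about $b$. This gives $k_1=k_2=0$.

For types III and V, every root $\xi$ of $p\xi^2+2q\xi+r$ satisfies $2\xi(p\xi+q)=a$ and $4(p\xi+q)^2=\omega^2$. Apply construction (21) of Appendix B with $u=a$ and $m=(\xi,1/z,1)$. It gives a curve of Kowalewski points with
$$
M=\frac{(\xi z,\,1,\,z)}{2(p\xi+q)}.
$$
Hence $k_1\xi+k_3=0$. For III there are two distinct roots, and for V the root is $-\cot\theta$. ∎

### 3.2 The case with an integral of sixth degree

**Proposition 5.** *If $H_2$ is of type VI with $\sin\theta\ne0$, then $k_1=k_3=n_3=0$.*

*Proof.* By scaling, $H_2+\varepsilon H_1$ has an additional integral that is polynomial in $\varepsilon$. We repeat the reduction of Section 2.3, with $c=\omega/2$ and $\delta=0$.

In the equation for $M$, the vector $N$ is now replaced by $N+\varepsilon n_3\Gamma$. Its component along $M$ is $\varepsilon n_3J_1M/x^2$, and its component orthogonal to $M$ has square $|N|^2(1+\varepsilon^2n_3^2/x^2)$. Give $Z$ and $\varepsilon$ weight 1. Up to functions of $t$ and terms of weight $\geq 3$, the Hamiltonian (8) becomes
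$$
cxY+\tfrac12BZ^2+\varepsilon\Big(k_3+\frac{n_3J_1}{x^2}\Big)Z-\frac{c^2x^2N_0}{2y^2}Y^2,\qquad
Y=Z\sin\phi+\frac\varepsilon c(k_1\sin\phi+k_2\cos\phi).
$$
Put $\tan(\phi/2)=Ew$ as before. The variables $\log w$ and $Y$ are canonical, the term $cxY$ disappears, and
$$
Z=\tfrac12\Big(Y+\frac{\varepsilon k_2}c\Big)Ew+\tfrac12\Big(Y-\frac{\varepsilon k_2}c\Big)(Ew)^{-1}-\frac{\varepsilon k_1}c .
$$
Treat $\varepsilon$ as one more integral. Lemmas 1 and 2 then give an integral whose leading part $f_0(w,Y,\varepsilon)$ is not a function of $\varepsilon$ alone.

Take $x=\omega^{-1}\coth t$, so that $E=S^{1/2}$ and $J_1^2=-h^2-\omega^{-2}$. The loop $t\to t+\pi i$ shows that $f_0$ is invariant under $w\mapsto iw$. Also, $f_0$ commutes with the integral of the weight 2 Hamiltonian over every loop on which $E$ is single-valued. That Hamiltonian contains only the powers $w^j$ with $|j|\le2$. So $f_0$ commutes separately with the parts containing $w^0$, $w$ and $w^{-1}$.

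Up to a function of $t$, the $w^0$ part is $VY^2$. The constant term of $V$ in its expansion in $e^{-t}$ is linear in $h$ with slope $-15\omega^2/64$. For generic $h$, therefore, $f_0$ depends only on $Y$ and $\varepsilon$. Consequently the coefficients of $w^{\pm1}$ have no periods, that is, both forms
$$
(k_3+\beta\tanh^2t)S^{\pm1/2}dt,\qquad \beta=\omega^2(n_3J_1+hk_1/c),
$$
are exact.

Now $d(S^{j+1}/C)=(j+1-\tanh^2t)S^jdt$. The forms $S^{-1/2}dt$ and $S^{1/2}dt$ are the non-exact elliptic differentials $2\,dE/\sqrt{1+E^4}$ and $2E^2dE/\sqrt{1+E^4}$. Hence $k_3+\frac12\beta=k_3+\frac32\beta=0$. This holds for generic $h$ and for both signs of $J_1$, which proves the claim. ∎

### 3.3 Deformations of the Poincaré model

It remains to consider type I with $a=\pm1$. Changing the signs of $H$ and $\Gamma$, we take $a=1$.

**Proposition 6.** *Let $(M,AM)=|M|^2+rM_3^2$ and $(k_1,k_2)\ne0$. Then $r=-1$, or $r=-2$, or $r=-\frac12$ and $k_3=0$.*

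*Proof.* Rotate so that $k_2=0$, and put
$$
E_\pm=\tfrac{k_1}4\big(M_1-\gamma_2\pm i(M_2+\gamma_1)\big),\qquad R_1=M_1+\gamma_2,\qquad R_2=M_2-\gamma_1 .
$$
With $\delta=1+2r$,
$$
H+\tfrac12J_2=H_0+(k_3M_3+n_3\gamma_3)+\tfrac12(R_1^2+R_2^2+k_1R_1),\qquad H_0=\tfrac12(\gamma_3^2+\delta M_3^2)+E_++E_- .
$$
On a generic leaf use the coordinates $\gamma_3,M_3,E_+,E_-$ with degrees $1,1,2,2$. The bracket is homogeneous. The Casimir relations express $R_1,R_2$ as rational functions of degree at most 0. By Lemma 1, $H$ has a rational integral whose highest part $I_0$ is independent of $H_0$.

The Hamiltonian $H_0$ is a generalized Toda chain, of the kind studied by Kozlov and Treshchev [15]:
$$
\dot E_\pm=-\pi_\pm E_\pm,\qquad \dot\gamma_3=E_++E_-,\qquad \dot M_3=i(E_+-E_-),\qquad \pi_\pm=\gamma_3\pm i\delta M_3 .
$$

*Let $\delta\ne0$.* Along $M_3=0$, $E_\pm=C^{-2}$, the NVE is $\ddot\psi=2\delta C^{-2}\psi$. In $z=\tanh t$ this is Legendre's equation with $j(j+1)=-2\delta$. Its monodromy at $z=\pm1$ is unipotent and non-trivial, so by (G) it has an algebraic solution. Such a solution is a polynomial. Hence $\delta\in\{-1,-3,-6,\dots\}$, and $\beta=(1+\delta)/(1-\delta)$ is a rational number in $(-1,0]$.

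The derivative of $\sigma=\pi_--\beta\pi_+$ is a non-zero multiple of $E_-$. Take the solution with $E_-=0$, $\pi_+=2\tanh t$ and $\sigma$ irrational. Its NVE is solved by $e^{-\sigma t}C^{-2\beta}$ and a primitive of this function. By (G) these two are algebraically dependent over $\mathbb C(z)$, so
$$
(1-z^2)R'-(\sigma+2\beta z)R=1
$$
has a rational solution $R$. As $\sigma$ is irrational, $R$ is a polynomial, and its degree must be $-2\beta$. Thus $\beta=0$ or $\beta=-\frac12$, which means $r=-1$ or $r=-2$.

*Let $\delta=0$.* Write $E_+/E_-=e^{2i\phi}$ and $H_0=2\mu^2$. Then $\mu$, $\phi$ and $\ell=M_3+\gamma_3\tan\phi$ are independent integrals of $H_0$, and $\gamma_3=2\mu\tanh\mu t$.

As in (19), $\{I_0,k_3M_3+n_3\gamma_3\}$ is the time derivative of a rational function. So $I_0$ commutes with the periods of $(k_3M_3+n_3\gamma_3)dt$. Over $t\to t+\pi i/\mu$, on the two sides of the poles, these periods are
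$$
\frac{\pi i}\mu\big(k_3\ell\pm2\mu(n_3-k_3\tan\phi)\big).
$$
If $k_3\ne0$, then $I_0$ commutes with $\mu$, $\phi$ and $\ell$. On a four-dimensional leaf this makes $I_0$ dependent on $H_0$, a contradiction. ∎

## 4 Classification results

**Theorem 1.** *A real Hamiltonian $(M,AM)+(b,M\times\Gamma)$, $b\neq0$, on $so(3,1)$ has an additional polynomial integral, of any degree, if and only if it is equivalent to the quadratic part of one of the cases I–VI.*

*Proof.* The integrals are given in [1]. Conversely, if $(M,AM)$ is a multiple of $|M|^2$ on $b^\perp$, then either we are in case I or Proposition 1 applies. Otherwise Lemma 4 and Propositions 2 and 3 apply. ∎

**Theorem 2.** *A real Hamiltonian (1) on $so(3,1)$ has an additional polynomial integral, of any degree, if and only if it is equivalent to one of the cases I–VI. In particular, if such an integral exists, then one of degree at most 6 exists.*

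*Proof.* Sufficiency is [1, Section 3 and Appendix A].

For necessity, Lemma 6 and Theorem 1 determine $H_2$, and Proposition 4 gives $n_1=n_2=0$. Nothing more is required for II and IV. When $a\ne\pm1$ in (4), Propositions 4 and 5 give the remaining conditions for I, III, V and VI.

When $a=\pm1$, each of these four types reduces to type I. Then either $k\parallel b$, which is case I, or Proposition 6 applies. Its three alternatives are II with $s=1$, IV with $\theta=0$ and, after a rotation, III with $s=1$. ∎

**Comment.** Case e) of [1, Theorem 1] is (4) with $p=0$, $r=a$ and $2q=\omega$. By Theorem 1 it is integrable only when $a\omega=0$. This agrees with [6, 7], whose results we have not used.

## 5 Conclusion: unsolved problems

Theorems 1 and 2 settle the completeness problem of [1] for $\kappa<0$. The compact bracket $\kappa>0$ has not been considered here.

Reality of the coefficients is essential in Lemma 4 and in Propositions 2 and 3. Further complex integrable cases exist [1], and our arguments do not classify them.

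The proof of Proposition 3 uses continuity of the integral at two equilibria. We do not know whether Theorem 1 holds for rational integrals.

## Appendix A

We exclude $\nu\geq3$ in Proposition 2. Write $u=a_3$ and
$$
b_j=(j+1)^2\Big(1-\frac{(j+2)^2}{\nu^2}\Big)\ge0,\qquad -\nu\le j\le\nu-4 .
$$
The matrix of (17) is tridiagonal, and the products of its opposite off-diagonal entries are $-b_j$. Its determinant is therefore a sum of products of the $D_j$ and $b_j$, all taken with a plus sign. Let $j_0\in\{0,-1\}$ have the parity of $\nu$, so that $D_{j_0}=-2u$.

If $u\le0$, all terms are non-negative and $b_{j_0-2}\prod_{j\ne j_0,j_0-2}D_j$ is positive. Hence $u>0$.

Lemma 3, applied to both axes $e_1$ and $e_2$, now gives
$$
u=\alpha_1\ \text{ or }\ (\alpha_1-u)(a_1-1)>0;\qquad\quad u=\alpha_2\ \text{ or }\ (u-\alpha_2)(a_2-1)>0 .
$$
If $u\le\alpha_2$, then $\sigma\ge a_1>1$. If $u>\alpha_2$, then $a_2>1$, so $u\le\alpha_1$ and $\sigma\geq a_2$. In both cases $\sigma>1$ and $u<\sigma$. Since $\alpha_1>\sigma/2$, we also have $\alpha_2<2/(\nu^2\sigma)$. Therefore
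$$
u<\frac2{\nu^2\sigma}\qquad\text{or}\qquad u>1-\frac2{\nu^2}. \tag{20}
$$
All $D_j$ with $j\neq j_0$ are positive, so the vanishing of the determinant can be written with continued fractions.

*Odd $\nu$.* Here $b_{-1}=0$, and the condition is
$$
2u=\frac{b_{-3}}{6\sigma-2u+\vartheta},\qquad \frac{32}9\le b_{-3}<4,\qquad 0\le\vartheta<\frac{16}{18}.
$$
Thus $32/(63\sigma)<2u<1$, contrary to (20).

*Even $\nu$.* The condition is
$$
2u=\Big(2(\sigma-u)+\frac{b_{-4}}{12\sigma-2u+\vartheta}\Big)^{-1}+\vartheta',\qquad \frac{27}4\le b_{-4}<9,\quad 0\le\vartheta<\frac{25}{28},\quad 0<\vartheta'<\frac14 .
$$
It gives $2u>1/(3\sigma)$, so (20) forces $u>7/8$.

For such $u$, the function $2z+\frac{27}4(10u+1+12z)^{-1}$ increases for $z\ge0$. Applying this with $z=\sigma-u$ gives
$$
2u<\frac{4(10u+1)}{27}+\frac14 .
$$
Hence $u<43/56<7/8$, a contradiction.

## Appendix B

**Kowalewski solutions.** Let $u\in\mathbb C$ and $m\in\mathbb C^3$ with $m_3|m|^2\ne0$. Put $g=2(A-u)m/m_3$, and suppose that
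$$
(g,m)=0,\qquad |g|^2=1,\qquad g_3=-u,\qquad (g\times m)_3\ne0 .
$$
Then
$$
M=\frac Kt,\qquad N=\frac{\hat N}{t^2},\qquad K=\frac m{(g\times m)_3},\qquad \hat N=|K|^2g \tag{21}
$$
is a solution with $J_1=J_2=0$. Indeed, the equations reduce to
$$
-K=g\times(|K|^2b-K_3K),\qquad -g=(ug+b)\times K .
$$
The right sides are parallel to $K$ and $g$ respectively, and the coefficients follow from $(g\times K)_3=1$. Squaring this last relation gives
$$
(1-u^2)|K|^2-K_3^2=1. \tag{22}
$$

**The solution used in Proposition 3.** Assume $p,q,d,\omega>0$, $\Lambda\ge\omega^2$ and $\nu_+\geq3$. For real $y$ put
$$
v=y+a,\qquad u=v+a,\qquad m=(y-2r,\,m_2,\,2q).
$$
Then $(A-a)m=(py+2d^2,0,qy)$ and $g_3=-u$. Also
$$
D:=(m,(A-a)m)=p(y-y_+)(y-y_-).
$$
Choose $m_2$ so that $|m|^2=D/v$, which is the condition $(g,m)=0$. The condition $|g|^2=1$ becomes
$$
(v-p)D-q^2(y^2+4d^2-1)=0. \tag{23}
$$
The left side equals $q^2(1-4/\nu_+^2)>0$ at $y=y_+$ and tends to $-\infty$ as $y\to-\infty$. Take a root $y<y_+$. Then
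$$
D>0,\qquad py+2d^2<0,\qquad v<-\frac{\Lambda+4dq}{2p}. \tag{24}
$$
So $|m|^2<0$ and $m_2^2<0$. We have $(g\times m)_3=m_2(py+2d^2)/q$ and $g_2=-vm_2/q$. It follows that $K_2$ is real, $|K|^2>0$ and $K_2K_3\hat N_2\neq0$.

**Its exponents.** Consider the system for $(M,N)\in\mathbb C^6$ with $J_2=0$. Its Kowalewski matrix is $\operatorname{diag}(1,1,1,2,2,2)$ plus the Jacobian at $(K,\hat N)$. The integrals $H$, $(M,N)$ and $|N|^2-|M|^4$ give the exponents $2,3,4$ [12]. The trace is 9, so the others are $-1$, $\rho$ and $1-\rho$.

Let $\chi$ be the monic characteristic polynomial of $A$. Taking the trace of the square of the Kowalewski matrix gives
$$
31-2\rho(1-\rho)=15-8(K,\chi'(A)K)-8|AK|^2+4\big(\hat N_3\operatorname{tr}A-(A\hat N)_3\big)-8K_3^2+16|K|^2 .
$$
Put $\Pi(v)=v^2-(p+r)v-d^2$. The relation $(A-u)K=\frac12K_3g$ and the Cayley–Hamilton theorem in the plane $e_2^\perp$ give
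$$
(K,\chi'(A)K)=(\Pi+v\Pi')|K|^2+\tfrac34K_3^2,\qquad |AK|^2=u^2|K|^2+\tfrac14K_3^2,
$$
$$
(Ag)_3=-u^2+u\Pi'-2\Pi,\qquad \operatorname{tr}A=3u-v-\Pi' .
$$
Using (22), we obtain
$$
\rho(1-\rho)=\frac{2|v|\,(2p+\delta+3|v|)}{1-u^2+4q^2|v|/D}. \tag{25}
$$
The denominator equals $|K|^{-2}$ and so is positive.

Put $\Sigma=p+|v|+q(q+d)/p$. We need three estimates.

1. Since $\delta=(4q^2-\Lambda)/(2p)$, inequality (24) gives $2p+\delta+3|v|>2\Sigma$.

2. For $y<y_+$ we have $y^2-y_+^2\le(q+d)D/(pq)$. Then (23) gives $\Sigma D\ge q^2(1-4/\nu_+^2)\geq\frac59q^2$.

3. By (24), $\omega^2\le\Lambda<2p|v|$. Hence $1-u^2=\omega^2+2a|v|-v^2<2|v|(p+a)$. If $a>0$, then $a<2d^2/p<|y_+|<2/3$, so $\Sigma^2>4p|v|>2\omega^2>1$. Thus $a<\Sigma$ in every case, and $1-u^2<4|v|\Sigma$.

Substituting these into (25) yields
$$
\rho(1-\rho)>\frac1{1+9/5}=\frac5{14}>\frac14 .
$$
Hence $\rho$ is not real.
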